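# Choiceless logic with counting: an order or an automorphism

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The problem and the results**

[Can a choiceless computation with counting be defeated by symmetries which are only apparent? We show that on *p*-models, in quasipolynomial time, it cannot: one program finds either a linear order or a nontrivial automorphism.]

**§2 The general criterion: from partial automorphisms to total ones**

[We define closed systems and prove that a closed system which does not name every point contains a total automorphism. Then we construct closed systems without choice.]

**§3 The canonical example**

[We treat graphs of valency at most three. Their rigidity is decidable in choiceless quasipolynomial time, and on the rigid ones this logic captures quasipolynomial time.]

**§4 Closing comments**

[We say what this means for lower bounds, and what remains open.]

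## §1 The problem and the results

A choiceless program [BGS] treats the elements of a finite model as urelements. It builds hereditarily finite sets over them and never picks an arbitrary element. Our programs may count. A time bound limits both the number of steps and the number of objects built, and *quasipolynomial* means $\exp((\log n)^{O(1)})$.

Everything such a program constructs is invariant under the automorphisms of its input. This is the source of the lower bounds in [BGS] and [DRR]. It also underlies the recent proof [OA] that choiceless polynomial time with counting does not capture polynomial time, which uses a large 3-group of automorphisms.

Shelah [Sh] replaced automorphisms by families of partial automorphisms. For the logic without counting, this gives lower bounds even on rigid models, such as random graphs. He also formulated a counting version of the method, and expressed the hope for an inverse. This raises the question whether, once counting is allowed, partial automorphisms can obstruct a computation on a model which has no automorphisms.

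For fixed-point logic with counting they can, as the multipedes of [GS] show. We prove that for choiceless quasipolynomial time they cannot, whenever the apparent symmetry involves a single prime.

**1.1 Definition.** Let $\Omega$ be a finite set.

1) A *$k$-colouring* is a linearly ordered partition of $\Omega^k$. A relation of arity at most $k$ is *invariant* if, after adding dummy variables, it is a union of classes.

2) The colouring is *stable* if every relation defined from invariant relations by a first order formula with equality, counting quantifiers and at most $k$ variables is invariant.

3) In a stable colouring, a *cell* is a minimal nonempty invariant relation, and a *sort* is a unary cell.

The maps between tuples of the same colour form a family of partial automorphisms with the back-and-forth property, with counting. Every model has a coarsest stable $k$-colouring in which its relations are invariant, its Weisfeiler–Leman colouring.

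**1.2 Definition.** Fix a sufficiently large constant $k_0$, at least the arity of the vocabulary. For a prime $p$, a *$p$-model* is a finite relational model such that all binary cells of its coarsest stable $k_0$-colouring have size a power of $p$.

**1.3 Theorem.** *For each prime $p$ and finite relational vocabulary there is a choiceless program with counting which, given a $p$-model $M$, runs in time $\exp(O(\log^{12}\|M\|))$ and outputs either a linear order of $M$ or a nontrivial automorphism of $M$. In particular it orders every rigid $p$-model.*

**1.4 Theorem.** *A choiceless quasipolynomial time program with counting decides whether a graph of valency at most three is rigid, and orders it if it is. Hence every isomorphism-invariant property decidable in quasipolynomial time is, on rigid graphs of valency at most three, decidable in choiceless quasipolynomial time.*

In 3.3 we weaken "rigid" to "having quasipolynomially many automorphisms" for the last assertion.

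**1.5 Discussion.** 1) The Cai–Fürer–Immerman graphs [CFI] over ordered base graphs are 2-models, and so are multipedes with ordered segments. The first choiceless algorithm for the former is in [DRR], and it was extended in [PSS].

The closest earlier results are the canonization theorems for bounded colour classes with abelian groups [AGGP] and with dihedral groups [LS]. They run in polynomial time and do not assume rigidity. Here there is no bound on the size of the sorts, nor on the nilpotency class or derived length of the groups which appear to act on them. For lower bounds beyond counting see [WR].

2) Several ideas are borrowed. Alternating colour refinement with the addition of quotient sets is the method of Deep Weisfeiler–Leman [GSW]. Claim 2.3 is the elementary theory of $p$-schemes, see [Z] and [PR]. Claim 3.1 is the combinatorial form of Tutte's observation that edge stabilizers of connected trivalent graphs are 2-groups, on which Luks's algorithm [L] rests. The height in 2.5 imitates the Frattini series. The new part is 2.6–2.9.

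**1.6 Fact.** The following can be done in choiceless polynomial time with counting.

(a) Run a polynomial time algorithm on ordered data.

(b) For fixed $k$, compute the coarsest stable refinement of a $k$-colouring, with a canonical order on its classes [O].

(c) For fixed $q$ and vocabulary, compute a canonical ordered copy of a model with a linear preorder whose classes have at most $q$ elements and induce submodels with abelian automorphism groups [AGGP, Corollary 19].

## §2 The general criterion: from partial automorphisms to total ones

**2.0 Discussion.** Think of the sorts as the orbits of a $p$-group which may not exist. By 1.6(c) we can refine the colouring until the elementary abelian top of this group does exist. We would then like to take commutators and $p$-th powers until we reach the bottom layer, where they no longer depend on how the top elements were lifted.

Done literally, this needs tuples whose length is exponential in the number of layers. Instead we take automorphisms of simpler sorts, one at a time, and absorb them into an affine structure on the given sorts, so that sizes do not grow. Any failure of absorption produces an automorphism. If there is no failure, the sorts had fewer layers than we assumed.

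**2.1 Convention.** Fix $p$, put $c=2^{p+2}$, and work in a stable $k$-colouring.

An *imaginary set* is a quotient $O/E$ of an invariant set $O$ of tuples by an invariant equivalence relation. It is *over the sort $X$* if $O\subseteq X^\ell$ with $\ell\le c$. Its *parts* are the images of the cells contained in $O$. A relation between imaginary sets is invariant if its preimage is, and an *arrow* is an invariant function. Stability gives two facts which we use constantly:

- an arrow between parts is onto, with fibres of equal size;
- an invariant permutation of a part which has a fixed point is the identity.

Every definition below uses a bounded number of variables. A long recursion only applies such definitions repeatedly, to relations already known to be invariant. We fix $k\ge k_0$, depending only on $p$ and the vocabulary, large enough for all of them.

**2.2 Definition.** A *tower* for an imaginary set $T$ is a sequence $T=T_0\to T_1\to\dots\to T_m$ ending in a single point, where $T_{j+1}$ is the set of orbits of an invariant fixed-point-free permutation $\sigma_j$ of $T_j$ of order $p$.

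A tower remains a tower when the colouring is refined.

**2.3 Claim.** 1) *Every part of a product of boundedly many sets with towers has $p$-power size.*

2) *Let $X$ be a part such that all parts of $X\times X$ have $p$-power size. If an arrow $f:X\to Y$ is not injective, there is an invariant permutation $\sigma$ of $X$ of order $p$ with $f\sigma=f$.*

3) *Such an $X$, and each of its images under an arrow, has a tower. Hence every part of an imaginary set over a sort with a tower has a tower.*

*Proof.* 1) A product has a tower, obtained by collapsing one factor after another. In a tower, the parts of $T_j$ above a part $Z$ of $T_{j+1}$ are permuted transitively by $\sigma_j$. So each has size $|Z|$ or $p|Z|$.

2) The fibres of $f$ have size a positive power of $p$. The relation $f(x)=f(x')$ is a union of parts whose valencies are powers of $p$, and the diagonal has valency 1. So another of these parts has valency 1, and it is an invariant permutation. The invariant permutations preserving $f$ act freely on a fibre, so they form a nontrivial $p$-group.

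3) If $Y$ is an image of $X$, each part of $Y\times Y$ is an image of a part of $X\times X$, and so has $p$-power size. Apply (2) repeatedly to the arrow onto a point. The last sentence follows using (1). ∎

**2.4 The Main Definition.** Let $n\ge2$, $s=\lceil 2\log_p n\rceil$ and $d^*=2(s+2)^5$. A *closed system of width $n$* is a stable colouring of a disjoint union $\Omega_0\cup\dots\cup\Omega_{d^*}$ of invariant sets, called *generations*, such that:

(A) Each sort in $\Omega_0$ has a tower and at most $n$ elements.

(B) For $e<d^*$ the sorts in $\Omega_{e+1}$ are, up to invariant bijections, exactly the parts of size at most $n^2$ of imaginary sets over sorts $X\subseteq\Omega_e$. We call them the *children* of $X$.

(C) Let $P$ be the union of the sorts of size $p$. The permutations of $P$ which preserve all ternary cells on $P$ are transitive on each of these sorts.

Until the end of 2.9 we fix a closed system, and identify parts of size at most $n^2$ with the corresponding children. By 2.3 every sort has a tower and satisfies 2.3(2).

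**2.5 Definition.** 1) An *affine structure* on an imaginary set $T$ is an invariant partition into *blocks*, with an invariant operation $x-y+z$ making each block an affine space over $\mathbb F_p$. The set of blocks is the *base*.

The set of *vectors* is the disjoint union of the translation spaces of the blocks. It is an imaginary set of size $|T|$, and we view it as a bundle of vector spaces over the base. The zero vectors form a copy of the base. An *invariant section* is an arrow choosing a vector for each block.

2) We define the *height* of a sort. We have $h(X)\le0$ iff $|X|=1$. We have $h(X)\le i+1$ iff $X$ has an affine structure whose vectors have height at most $i$. Here the height of an imaginary set is the largest height of its parts.

Taking singleton blocks shows that $h(X)\le i$ implies $h(X)\le i+1$. The first step $X\to X/\sigma$ of a tower is an affine structure whose vectors form $p$ copies of $X/\sigma$. Hence $h(X)\le\log_p|X|\le s$.

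Height refers to later generations, so we use it only for sorts with enough generations after them. For such sorts it is preserved by invariant bijections. The number of generations needed is counted at the end of 2.9.

**2.6 Claim.** *For every $i$ the following hold.*

(a) *An image of a sort of height at most $i$ has height at most $i$.*

(b) *If two arrows from a sort $X$ to sorts of height at most $i$ are jointly injective, then $h(X)\le i$. Hence every sort $X$ has a largest quotient $X_i$ of height at most $i$, through which all its arrows to such sorts factor.*

(c) *Let $T_1,T_2$ have affine structures with vectors of height at most $i$, and let an arrow embed the sort $X$ in $T_1\times T_2$. Then each fibre of $X\to X_i$ is an affine subspace of a product of two blocks. The resulting affine structure on $X$ has vectors of height at most $i$.*

(d) *A sort $X$ of height at most $i+1$ has exactly one affine structure with base $X_i$ and vectors of height at most $i$, which we call canonical. Arrows between such sorts are affine and map blocks onto blocks. An invariant permutation of $X$ which induces the identity on $X_i$ is the translation by an invariant section.*

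*Proof.* Clauses (a) and (b) are trivial for $i=0$. Assuming them for $i$, we prove (c) and (d) for $i$, and (a) and (b) for $i+1$.

*Clause (c).* The bases of $T_1,T_2$ have height at most $i$, so each fibre $S$ of $X\to X_i$ lies in a product of two blocks. Let
$$U_S=\{v: S+v=S\},$$
and let $X/U$ be the set of cosets $x+U_S$ with $x\in S$.

Suppose that $X/U\to X_i$ is not injective. Take $\sigma$ for it by 2.3(2), and put
$$Z=\{(S,\,x'-x): x\in S,\ x'\in\sigma(x+U_S)\}.$$
This is an imaginary set over $X$, and $|Z|\le|X|$. It embeds in the product of $X_i$ and the two sets of vectors. So $h(Z)\le i$, by (b) used twice. By (a), its quotient $Z/U$ has height at most $i$ as well.

Therefore the arrow $x\mapsto(S,\sigma(x+U_S)-x)$ from $X$ to $Z/U$ is constant on $S$. Let $v$ represent its value. Then $S+v\subseteq S$, so $v\in U_S$. This contradicts $\sigma\ne1$.

So $S$ is a coset of $U_S$. The set of pairs $(S,v)$ with $v\in U_S$ has height at most $i$, again by (b). This proves (c), and with it (b) for $i+1$.

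*Clause (d), except for "onto".* Existence is (c) with $T_1=T_2=X$. Given an arrow $f:X\to Y$ and any such structures on $X$ and $Y$, apply (c) to the graph of $f$. It shows that $f$ is affine on each block. The case $f=\mathrm{id}$ gives uniqueness. If $\sigma$ induces the identity on $X_i$, the arrow $x\mapsto\sigma x-x$ factors through $X_i$, so $\sigma$ is a translation.

*Clause (a) for $i+1$, and "onto".* By 2.3(2) it suffices to treat $X\to X/\sigma$, with $\sigma$ invariant of order $p$. We know that $\sigma$ is affine.

If $\sigma$ is trivial on $X_i$, it is a translation, and we divide each block by it. Otherwise it acts freely on $X_i$, and we identify the blocks in each orbit by means of $\sigma$.

In both cases $X/\sigma$ gets an affine structure whose blocks are images of blocks, and whose vectors are images of vectors. So $h(X/\sigma)\le i+1$. The base is $X_i/\sigma$, which is $(X/\sigma)_i$, so this structure is the canonical one. ∎

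We now define the quantity on which we shall induct.

**2.7 Definition.** Let $X$ be a sort with $|X|\le n$ and $h(X)=J\ge2$. Let $B=X_{J-1}$, and let $V$ be the vectors of the canonical structure with base $B$.

1) A *shift* is an invariant permutation $\sigma$ of $V$ which maps fibres linearly onto fibres, maps each part $Z$ of $V$ to itself, and induces the identity on each $Z_{J-2}$. It also permutes $B$. The shifts form a group $S(X)$.

2) A *$V$-torsor* is an imaginary set with an affine structure whose base and vectors are invariantly identified with $B$ and $V$. For a $V$-torsor $T$ and a shift $\sigma$, let $\partial_\sigma T$ have as its fibre over $b$ the affine bijections $\varphi:T_b\to T_{\sigma b}$ with linear part $\sigma$. It is a $V$-torsor under $(\varphi+v)(x)=\varphi(x+v)$. We apply this only to torsors built from tuples of $X$ of length at most $2^p$.

3) Put $E(T)=\{\sigma\in S(X):h(\partial_\sigma T)<J\}$.

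4) The *measure* of $X$ is
$$\mu(X)=\Bigl(J,\ \frac{|X|}{|X_{J-1}|},\ \frac{|X_{J-1}|}{|X_{J-2}|},\ \frac{|S(X)|}{|E(X)|}\Bigr).$$
If $h(X)\le1$, put $\mu(X)=(h(X),1,1,1)$. Measures are ordered lexicographically.

**2.8 Claim.** 1) *$S(X)$ is an elementary abelian $p$-group, and $E(X)$ is a subgroup.*

2) *$E(T)\subseteq E(\partial_\tau T)$ for every shift $\tau$.*

3) *The measure takes at most $(s+1)^5$ values.*

*Proof.* 1) By 2.6(d), shifts act as translations on each part of $V$. This gives the first assertion.

We have $\partial_1X\cong V$, so $1\in E(X)$. Let $\sigma,\tau\in E(X)$. The set of composable pairs in $\partial_\sigma X\times\partial_\tau X$ has size at most $n^2$, and has height less than $J$ by 2.6(b). Composition maps it onto $\partial_{\tau\sigma}X$. So $\tau\sigma\in E(X)$ by 2.6(a).

2) Let $\sigma\in E(T)$. Take $\varphi\in(\partial_\sigma T)_b$ and $\varphi'\in(\partial_\sigma T)_{\tau b}$. Since $\sigma$ and $\tau$ commute, the map $\psi\mapsto\varphi'\psi\varphi^{-1}$ is an element of $(\partial_\sigma\partial_\tau T)_b$. All elements arise in this way, so 2.6(a),(b) apply as before.

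3) Each part of $V$ meets each fibre, so a shift is determined by its restriction to one fibre. Hence $|S(X)|\le n^{1+\log_pn}$. The last three entries of $\mu$ are powers of $p$, and the bound follows. ∎

For a set $\mathcal X$ of sorts, a family $(g_X)_{X\in\mathcal X}$ of invariant permutations is *coherent* if $fg_X=g_Yf$ for every arrow $f:X\to Y$ between members of $\mathcal X$. It is *nontrivial* if some $g_X\neq 1$.

**2.9 Main Claim.** *Let $\mathcal X$ be a set of sorts of size at most $n$, whose largest height is $J\ge1$. Then $\mathcal X$ has a nontrivial coherent family which induces the identity on $X_{J-1}$ for every $X\in\mathcal X$.*

We need this for the sorts of $\Omega_0$, and for the sets of sorts to which the induction leads from them.

*Proof.* We induct on the largest measure $\mu^*$ of a member of $\mathcal X$. We write $f_*$ for the maps induced by an arrow $f$.

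**Stage A: the case $J=1$.** Each $X\in\mathcal X$ is an affine space, each of whose vectors is invariant. For a nonzero linear functional $\xi$ on its vectors, $X_\xi=X/\ker\xi$ is a child of size $p$. By (C), choose a permutation $\alpha$ of $P$ which preserves the ternary cells and is nontrivial on some $X_\xi$.

On $X_\xi$ the permutation $\alpha$ commutes with the invariant cycle "add 1 to the value of $\xi$". So it adds a constant $a_X(\xi)$. Put $a_X(0)=0$. The image of $X$ in $X_\xi\times X_\eta\times X_{\xi+\eta}$ is invariant, where a factor with zero index is omitted. So $a_X$ is additive, and $a_X(\xi)=\xi(v_X)$ for some vector $v_X$.

An arrow $f:X\to Y$ induces invariant bijections $X_{\xi f_*}\to Y_\xi$, and $\alpha$ commutes with them. Hence $f_*v_X=v_Y$. The translations by the $v_X$ are as required.

From now on $J\ge2$, and we assume toward a contradiction that

$(*)$ there is no family for $\mathcal X$ as in the claim.

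For $X\in\mathcal X$ put $B=X_{J-1}$ and $C=X_{J-2}$. Let $V$ and $L$ be the vectors of the canonical structures $X\to B$ and $B\to C$. Usually we suppress the dependence on $X$.

**Stage B: exhausting the simpler sorts.** Let $\mathcal K_0$ be the set of children of members of $\mathcal X$ which have size at most $n$ and measure less than $\mu^*$. As long as $\mathcal K_t$ has a member of height at least $J-1$, let $g_t$ be a family for $\mathcal K_t$ given by the induction hypothesis, and put
$$\mathcal K_{t+1}=\{Z\in\mathcal K_t: g_t\text{ is the identity on }Z\}.$$

These sets decrease strictly. So there are $t_0\le t_1$ such that the largest height in $\mathcal K_t$ is $J$ for $t<t_0$, is $J-1$ for $t_0\le t<t_1$, and is at most $J-2$ for $t=t_1$.

We say that an imaginary set *lies in* $\mathcal K_t$ if all its parts belong to $\mathcal K_t$. The choice of the $g_t$ gives:

$(*)_1$ Members of $\mathcal K_0$ of height at most $J-1$ belong to $\mathcal K_{t_0}$. Those of height at most $J-2$ belong to every $\mathcal K_t$.

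$(*)_2$ If an arrow maps $Z\in\mathcal K_t$ onto $Z'\in\mathcal K_0$, then $Z'\in\mathcal K_t$. If it is also constant on the orbits of $g_t$, then $Z'\in\mathcal K_{t+1}$.

A *presentation at $t$*, for $t_0\le t\le t_1$, gives each $X\in\mathcal X$ an affine structure, with base $Q$ and vectors $A$, such that:

(i) $A$ lies in $\mathcal K_t$, and every arrow from $X$ to a member of $\mathcal K_t$ factors through $Q$.

(ii) Arrows between members of $\mathcal X$ are affine and map blocks onto blocks.

(iii) The map $X\to B$ is affine, with linear part $\lambda:A\to L$. Its fibres, with their canonical affine structure, are the cosets of $\ker\lambda$.

(iv) There are invariant subbundles $A^0\subseteq\dots\subseteq A^t=A$, and arrows of $\mathcal X$ map $A^r$ into $A^r$. Each $A^{r+1}/A^r$ is spanned by an invariant section $e_r$, possibly zero, and arrows send $e_r$ to $e_r$. Each fibre of $A^0(Y)$ is spanned by vectors $f_*m(q)$, where $f:X\to Y$ is an arrow of $\mathcal X$ and $m$ is an invariant section of $A(X)$.

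In a presentation at $t_1$ the vectors have height at most $J-2$. Then $h(X)\le J-1$ for all $X\in\mathcal X$, a contradiction. So it suffices to construct presentations by induction on $t$.

**Stage C: a presentation at $t_0$.** Take the canonical structure, so $Q=B$ and $A=V$. Clauses (i)–(iii) follow from 2.6 and $(*)_1$.

For (iv), let $A^0$ be spanned by all the vectors described there, allowing $f=\mathrm{id}$. If $h(X)=J$, then $A^0\ne0$ by 2.3(2) and 2.6(d). So for every $X\in\mathcal X$, the quotient of $X$ by any invariant subbundle containing $A^0$ belongs to $\mathcal K_0$.

Suppose that $r<t_0$ and that $X/A^r\in\mathcal K_r$ for all $X$. By 2.6(d), $g_r$ acts on $X/A^r$ as the translation by an invariant section $e_r$ of $V/A^r$. Coherence gives $f_*e_r=e_r$. Let $A^{r+1}$ be spanned by $A^r$ and $e_r$. Then $X/A^{r+1}\in\mathcal K_{r+1}$ by $(*)_2$.

Finally $X/A^{t_0}$ has height at most $J-1$, so $A^{t_0}=V$.

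In the remaining stages we are given a presentation at $t<t_1$.

**Stage D: a vanishing principle.**

$(*)_3$ *For $X\in\mathcal X$, let $T(X)$ be a torsor over $Q$ under $A$, or for all $X$ a torsor under $A\times A$. Suppose each arrow $f:X\to Y$ induces an affine arrow $T(X)\to T(Y)$ with linear part $f_*$. Let $F_X:T(X)\to\ker\lambda$ be arrows over $Q$ which commute with these induced maps. Suppose $F_X$ is unchanged when an invariant section of $A$ is added to a coordinate of its argument. Then all $F_X$ are zero.*

To prove this, suppose that some $F_X$ is nonzero.

First, each $F_Y$ is unchanged by translations from $A^0$. Indeed, consider a generator $f_*m(q)$ as in (iv). By (ii), the fibre $T(X)_q$ maps onto the corresponding fibre of $T(Y)$. So the assertion follows from the hypothesis on $F_X$.

Suppose next that the family is unchanged by $A^r$. In any one coordinate, the difference
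$$(\Delta F)(x)=F(x+e_r)-F(x)$$
is then well defined. It is again a family of arrows into $\ker\lambda$ commuting with the induced maps, and it retains every translation invariance of $F$.

We have $\Delta^p=0$. So replacing $F$ by its last nonzero iterated difference makes it invariant under $A^{r+1}$ in that coordinate. Do this for each coordinate, and for $r=0,\dots,t-1$.

We end with a nonzero family which is constant on the fibres over $Q$. It consists of invariant sections $v_X$ of $\ker\lambda$ with $f_*v_X=v_Y$. The translations by the $v_X$ contradict $(*)$. This proves $(*)_3$.

**Stage E: $g=g_t$ is linear.** The family $g$ acts on $A$ and on $Q$, and it maps $A_q$ onto $A_{gq}$. By 2.6(d), $g^p=1$. It is trivial on $C$ and $L$, so $\lambda(ga)=\lambda(a)$.

If $m$ is an invariant section of $A$, then $m$ and addition of $m$ are arrows, so $g$ commutes with both. Hence $(*)_3$ applies to
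$$F(a,a')=g^{-1}(ga+ga')-a-a'.$$
Thus $g:A_q\to A_{gq}$ is linear.

**Stage F: the lifts of $g$.** Put $D^0=X$. For $\ell<p$ let $D^{\ell+1}_q$ be the set of affine bijections $D^\ell_q\to D^\ell_{gq}$ with linear part $g$. As in 2.7, $D^\ell$ is an $A$-torsor over $Q$. It is an imaginary set over $X$, of size $|X|$, built from $2^\ell$-tuples. Arrows of $\mathcal X$ induce affine arrows between these torsors.

Let $\lambda_0$ be the map $X\to B$, and define
$$\lambda_{\ell+1}(\varphi)=\lambda_\ell(\varphi x)-\lambda_\ell(x)\in L.$$
This does not depend on $x$, and $\lambda_\ell(\varphi+a)=\lambda_\ell(\varphi)+\lambda(a)$. We claim:

$(*)_4$ *For $1\le\ell\le p$ and all $X\in\mathcal X$, the set $D^\ell$ lies in $\mathcal K_t$.*

We use downward induction on $\ell$.

*The case $\ell=p$.* A section $x$ of $D^j$ over an orbit of $g$ in $Q$ gives a section $\partial x$ of $D^{j+1}$, whose value at $q$ sends $x(q)$ to $x(gq)$. For a section $u$ of $A$ over this orbit we have
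$$\partial(x+u)=\partial x+(\gamma-1)u,\qquad\text{where }(\gamma u)(q)=g^{-1}u(gq).$$
Since $(\gamma-1)^p=\gamma^p-1=0$, the section $\partial^px$ of $D^p$ is independent of the section $x$ of $X$. It is therefore invariant, and $D^p\cong A$ lies in $\mathcal K_t$.

*The step: $D^\ell$ lies in $\mathcal K_0$.* Let $1\le\ell<p$ and assume $(*)_4$ for $\ell+1$. Let $Z$ be a part of $D^\ell$. We must show that $\mu(Z)<\mu^*$.

The cosets of $\ker\lambda$ give an affine structure on $D^\ell$. Its base embeds in $Q\times L$ by means of $\lambda_\ell$, and its vectors embed in $A\times L$. So its vectors have height at most $J-1$. By 2.6(c), $h(Z)\le J$, and the fibres of $Z\to Z_{J-1}$ are affine subspaces of these cosets.

If $h(Z)<J$ we are done. Otherwise $\ker\lambda\ne0$, so $h(X)=J$. If the subspaces are proper, then $\mu(Z)<\mu(X)$ by the second entry. So assume that they are whole cosets, in which case $Z_{J-1}$ embeds in $Q\times L$.

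As $h(L)\le J-2$, the arrow $Z_{J-1}\to L$ factors through $Z_{J-2}$. An element of $L$ determines a point of $C$. Therefore
$$|Z_{J-1}|/|Z_{J-2}|\le|Q|/|C|.$$
If $|Q|<|B|$, then $\mu(Z)<\mu(X)$ by the third entry.

There remains the case $Q=B$ and $A=V$. Now $g$ is a shift $\sigma$, and $Z=D^\ell=\partial_\sigma^\ell X$. This sort has the same canonical base, vectors and shifts as $X$. We have three facts:

- $E(X)\subseteq E(Z)$, by 2.8(2);
- $\sigma\in E(Z)$, because $D^{\ell+1}$ lies in $\mathcal K_t$;
- $\sigma\notin E(X)$, since otherwise 2.8(2) would give $\sigma\in E(D^{\ell-1})$, that is, $h(Z)<J$.

So $\mu(Z)<\mu(X)$ by the fourth entry.

*The step: $D^\ell$ lies in $\mathcal K_t$.* Suppose $r<t$ and that $D^\ell$ lies in $\mathcal K_r$ for all $X$. The family $g_r$ is trivial on $Q$ and on $L$. Hence
$$F(\varphi)=g_r\varphi-\varphi$$
is defined and belongs to $\ker\lambda$. By coherence, $g_r$ commutes with the induced arrows and with the addition of invariant sections. So $F=0$ by $(*)_3$, and $D^\ell$ lies in $\mathcal K_{r+1}$. Induction on $r$ finishes the proof of $(*)_4$.

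**Stage G: absorbing $g$.** By $(*)_4$, $g$ acts on $D^1$, and $\lambda_1(g\varphi)=\lambda_1(\varphi)$. For $\varphi\in D^1_q$ and $a\in A_q$ we claim:

$(*)_5$ $\quad g(\varphi+a)=g\varphi+ga$;

$(*)_6$ $\quad(g^{p-1}\varphi)\circ\dots\circ(g\varphi)\circ\varphi$ is the identity of the block $q$.

For $(*)_5$, apply $(*)_3$ to $F(\varphi,a)=g^{-1}(g\varphi+ga)-(\varphi+a)$, exactly as in Stage E.

In $(*)_6$ the composite has linear part $g^p=1$, so it is the translation by a vector $F(\varphi)$. We have $\lambda(F(\varphi))=p\lambda_1(\varphi)=0$. Adding an invariant section $m$ to $\varphi$ adds $pm=0$ to $F(\varphi)$. So $(*)_3$ applies again.

We now define the presentation at $t+1$. On the sort $Q(X)$, the permutation $g$ is either the identity or has no fixed point.

*Case 1: $g$ is the identity on $Q$.* For $x\in X$ let $\varphi_x$ be the element of $D^1$ which fixes $x$. By $(*)_4$ and (i), the arrow $x\mapsto\varphi_x$ is constant on blocks. So $\varphi_x$ is the identity of its block, which means that $g$ is the identity on $A$.

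Then $D^1$ is the set of translations, a copy of $A$, and $g$ is the identity on it too. We keep the affine structure of $X$, and put $A^{t+1}=A$ and $e_t=0$.

*Case 2: $g$ has no fixed point on $Q$.* A new block is the union of the old blocks $q,gq,\dots,g^{p-1}q$. For $a\in A_q$ and $\varphi\in D^1_q$ define permutations $\hat a$ and $\hat\varphi$ of this union. On the block $g^jq$, let $\hat a$ be the translation by $g^ja$, and let $\hat\varphi$ be the map $g^j\varphi$.

These permutations commute, since $g^j\varphi$ has linear part $g$. By $(*)_6$ we have $\hat\varphi^{\,p}=1$, and by $(*)_5$ we have $\widehat{\varphi+a}=\hat\varphi\hat a$. So the permutations $\hat\varphi^{\,j}\hat a$ form a regular elementary abelian group on the new block, which depends neither on $\varphi$ nor on the choice of $q$ in its orbit.

This group defines the new invariant affine structure. We transport $A^0,\dots,A^t$ and the $e_r$ by $a\mapsto\hat a$. This is legitimate because $g$ maps every invariant subset of $A$ to itself. For the same reason, invariant sections are transported to invariant sections. Let $e_t$ be the class of $\hat\varphi$.

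We check the four clauses.

*Clause (i).* In Case 1, $g$ is trivial on $A$. In Case 2, each part of the new vectors is an image of a part of $A$ or $D^1$, under $a\mapsto\hat a$ or $\varphi\mapsto\hat\varphi^{\,j}$. These arrows are constant on the orbits of $g$, so 2.6(a) and $(*)_2$ apply. In both cases an arrow from $X$ to a member of $\mathcal K_{t+1}$ factors through $Q$, and then by coherence through $Q/g$.

*Clause (ii).* Let $f:X\to Y$ be an arrow. If $X$ is in Case 1, so is $Y$, and nothing has changed. If both are in Case 2, then $f$ intertwines $\hat a,\hat\varphi$ with $\widehat{f_*a},\widehat{f_*\varphi}$.

If only $X$ is in Case 2, then $g$ is trivial on $A(Y)$ and $D^1(Y)$. So $f$ intertwines $\hat a,\hat\varphi$ with the translations $f_*a,f_*\varphi$. In all cases $f$ is affine and maps blocks onto blocks.

*Clause (iii).* In Case 2, the permutation $\hat\varphi^{\,j}\hat a$ induces on $B$ the translation by $j\lambda_1(\varphi)+\lambda(a)$. If this vector is zero, the permutation preserves the old blocks, since $Q$ is a quotient of $B$. Then $j=0$ and $a\in\ker\lambda$. In Case 1 nothing has changed.

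*Clause (iv).* This follows from the construction and the description of $f$ in clause (ii).

So there is a presentation at $t_1$, which is the desired contradiction.

**Stage H: counting generations.** Each use of the induction hypothesis passes to children and lowers the largest measure. Starting from $\Omega_0$, by 2.8(3) we therefore meet only sets $\mathcal X$ within the generations up to $(s+1)^5$.

One step refers to heights of sorts at most two generations later. In 2.5 and 2.6, passing from $i+1$ to $i$ costs at most two more generations, and $i\le s$. All of this fits within $d^*$. ∎

**2.10 Claim.** *Given a stable colouring of $\Omega_0$ satisfying 2.4(A), with $|\Omega_0|\le2n$, a choiceless program constructs a closed system of width $n$ which refines it on $\Omega_0$, in time $\exp(O(\log^{12}n))$.*

*Proof.* We maintain a stable colouring of $\Omega_0\cup\dots\cup\Omega_d$ satisfying (A), and satisfying (B) for $e<d$. Initially $d=0$. A round consists of one of the following two steps, followed by a clean-up.

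*If $d<d^*$:* list the pairs $(O,E)$, where $O\subseteq X^\ell$ is a cell, $X$ is a sort in $\Omega_d$, $\ell\le c$, and $E$ is an invariant equivalence relation on $O$ with at most $n^2$ classes. The list is ordered, since the colours are. Let $\Omega_{d+1}$ consist of all these classes, tagged by $d+1$ and by their place in the list. Make the tags and the membership relations invariant, and refine by 1.6(b).

*If $d=d^*$:* form a model on $P$ together with one new point for each ternary cell on $P$. Give it:

- the preorder whose classes are the sorts and the single new points;
- the 4-ary relation saying that a triple belongs to a cell;
- a binary relation which on each sort is its first invariant $p$-cycle.

Fact 1.6(c) applies to this model, with any one point $x\in P$ marked. Colour $x$ by the resulting canonical copy. If no sort is split, then (C) holds and we stop. Otherwise refine by 1.6(b).

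*Clean-up:* if the round has properly refined the colouring of an already existing initial segment $\Omega_0\cup\dots\cup\Omega_e$, take the least such $e$ and discard all later generations.

The restricted colouring is stable. Clause (A) persists by 2.3. Clause (B) persists below $e$, since the cells there have not changed.

We estimate the cost. The classes of an invariant equivalence relation on a cell $O$ have equal size. So such a relation is generated by at most $\log_2|O|$ cells of $O\times O$, each new generator at least doubling the class size. As $|O|\le n^{2c}$, a sort has $n^{O(\log n)}$ children, and they can be listed by trying all such sets of generators. The number of points is thus always at most
$$N=\exp(O(d^*\log^2n))=\exp(O(\log^7n)),$$
and a round takes time $N^{O(1)}$.

Let $\nu_e$ be the number of colours on $(\Omega_0\cup\dots\cup\Omega_e)^k$, or 0 if generation $e$ is absent. Every round but the last increases $(\nu_0,\dots,\nu_{d^*})$ lexicographically. So the number of rounds is at most
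$$(N^k+1)^{d^*+1}=\exp(O(\log^{12}n)).\qquad∎$$

**2.11 Main Conclusion.** *Theorem 1.3 holds.*

*Proof.* We may assume $\|M\|\ge2$. Let $r\ge2$ bound the arities of the vocabulary, let $\Omega_0$ be the disjoint union of $M$ and $M^r$, and put $n=\|M\|^r$. Take the coarsest stable $k$-colouring in which the relations of $M$ and the projections $M^r\to M$ are invariant.

The sorts of the $k_0$-colouring of $M$ have towers by 2.3(3). Each sort of $\Omega_0$ is a copy of a part of a product of them, so it has a tower by 2.3(1),(3). Apply 2.10.

If all sorts of $\Omega_0$ are now singletons, their order is a linear order of $M$.

Otherwise 2.9 gives a nontrivial coherent family for the sorts of $\Omega_0$. Any such family commutes with the projections, so it acts on $M^r$ coordinatewise. It preserves each sort in $M^r$, hence each relation of $M$. So it is a nontrivial automorphism of $M$.

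It remains to find one. The family from 2.9 consists of translations, and each of them commutes with all invariant permutations of its sort. For each sort, the central invariant permutations of order dividing $p$ form an $\mathbb F_p$-space. Its elements are cells, so it is ordered. Each condition $fg_X=g_Yf$ defines a subspace of the product of two of these spaces. Gaussian elimination on this ordered data produces a nonzero solution. ∎

## §3 The canonical example

We apply §2 to graphs of valency at most three. No colouring or preorder is supplied with the input.

**3.1 Claim.** *A connected graph of valency at most three, with two adjacent vertices $u,v$ named, is a 2-model.*

*Proof.* Distance from $u$ is constant on each sort. We show by induction on this distance that every sort $Y$ has a tower. This is clear for $\{u\}$ and $\{v\}$.

For any other $Y$, choose a sort $X$ one step closer to $u$, and a cell $O\subseteq X\times Y$ consisting of edges. Each $x\in X$ has at most two neighbours in $Y$, because one of its neighbours either is closer to $u$ or is $v$.

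So $O\to X$ is either a bijection or the quotient by an invariant involution. Thus $O$ has a tower, and by 2.3(1),(3) so does its image $Y$. Now 2.3(1) shows that all binary cells have 2-power size. ∎

**3.2 Conclusion.** *Theorem 1.4 holds.*

*Proof.* First let the graph be connected and have an edge. Run the program of 1.3 in parallel for all ordered edges $(u,v)$. If some run returns an automorphism, the graph is not rigid.

Otherwise each $(u,v)$ gives an order, and hence an ordered copy of the graph with $u,v$ named. Two ordered edges give the same copy iff an automorphism maps one to the other. So the graph is rigid iff these copies are distinct. In that case output the order belonging to the least copy.

An arbitrary graph is rigid iff its components are rigid and pairwise non-isomorphic. We test the second condition on their ordered copies, and use these copies to order the components.

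Once the input is ordered, a choiceless program simulates a Turing machine with polynomial overhead. This gives the last assertion of 1.4. ∎

**3.3 Conclusion.** *Let $M$ be a $p$-model or a graph of valency at most three, with $n$ elements and $a$ automorphisms. A canonical ordered copy of $M$ can be computed choicelessly in time*
$$\exp\bigl(O(\log^{12}n+\log n\cdot\log a)\bigr).$$
*So choiceless quasipolynomial time captures quasipolynomial time on every class of such models with quasipolynomially many automorphisms.*

*Proof.* By 2.3, naming points of a $p$-model leaves a $p$-model. A sequence of named points can be coded by one binary relation, so the vocabulary stays fixed.

For $b=0,1,2,\dots$ run the program of 1.3 on all expansions by $b$ named points. Stop at the first $b$ for which some run returns an order, and output the least of the resulting copies. Naming a point which is moved by an automorphism at least halves the automorphism group. So $b\le\log_2a$.

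For a graph, do this for each component and each of its ordered edges, and sort the least copies of the components. ∎

## §4 Closing comments

**4.1 Discussion.** Claim 2.9 is an inverse, for one prime, to the method of [Sh]. A family of partial automorphisms which survives counting, polylogarithmically many generations of small imaginaries, and ordered linear algebra must contain a total automorphism, unless it is trivial.

Consequently no construction of rigid $p$-models, however many nonabelian layers it has, can give more than a quasipolynomial choiceless lower bound for a polynomial time property.

**4.2 Discussion.** Two questions are not settled here.

1) Can the time in 1.3 be made polynomial? We have not tried to optimize the exponent 12, but building all the children is already superpolynomial.

2) Can every rigid model be ordered in choiceless quasipolynomial time? The single prime is used in 2.3(2), and in the identities $\Delta^p=0$ and $(\gamma-1)^p=0$ of Stages D and F. These identities fail for an element of order prime to $p$ acting nontrivially on $\mathbb F_p$-vectors. So the proof does not cover graphs of valency four.
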